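\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\bd{\mathbf{d}}
\def\bb{\mathbf{b}}
\def\1{\mathbf{1}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\pa{\partial}
\def\rd{\mathrm{d}}
\def\dt{\Delta t}
\def\TV{\mathrm{TV}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

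\begin{document}

\title{\bf Mean-field games of optimal stopping: classical solvability of the master equation and convergence of subgame-perfect equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study games in which each player decides when to leave a large population, given a Brownian state in $\R^d$ and a reward which increases in one direction of the state space. Under the Lasry--Lions monotonicity condition and an option-value condition, we prove that the master equation has a unique classical solution, on any time horizon and in any dimension. We then show that all subgame-perfect equilibria of the $N$-player game, with full information and frequent decision dates, converge to the mean-field equilibrium at an algebraic rate. The assumptions cover wars of attrition with arbitrarily strong interaction. On short horizons, monotonicity is not needed.

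\medskip
\noindent{\bf Keywords:} mean-field games, optimal stopping, master equation, free boundary, subgame-perfect equilibrium.
\end{abstract}

\setlength\parindent{0pt}
\setlength\parskip{4pt}

\section{Introduction}

Mean-field games, which go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, replace a game between many small players by the problem of one player facing a flow of measures. When the players control the drift of a diffusion, two theorems of Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} justify this replacement. Under a monotonicity condition, the master equation has a unique classical solution, and the Markov-perfect equilibria of the $N$-player game converge to the mean-field equilibrium.

Much less is known when the players choose a stopping time. Existence of equilibria, in general in randomised strategies, is well understood: see Carmona, Delarue and Lacker \cite{CDL}, Nutz \cite{Nutz}, Bertucci \cite{B18}, Bouveret, Dumitrescu and Tankov \cite{BDT}, and recently Cosso, D'Andolfi and Dumitrescu \cite{CDD}. The master equation was studied in a weak sense, on finite state spaces, by Bertucci \cite{B21}. For diffusions it was derived by Possama\"i and Talbi \cite{PT}, whose paper is our starting point. They prove a verification theorem for classical solutions, but consider their existence unlikely. They also point to the uniqueness of the equilibrium strategy and to the convergence of $N$-player equilibria as difficulties. The convergence problem has an obstruction specific to timing games: an exit is visible to everybody, so that a single player may set off a reaction of the whole population.

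We solve these problems for games of threshold type, in which the reward increases with one coordinate of the state. Our first main contribution is that the master equation has a unique classical solution. The solution is continuously differentiable in the measure, and the equation holds at every point off the free boundary. The equilibrium is unique among randomised strategies, and it is a hitting time. Neither the horizon nor the interaction has to be small, and the monotonicity need not be strict.

Our second main contribution is the convergence of \emph{every} subgame-perfect equilibrium of the $N$-player game. The players observe all states and all exits, and their strategies may be asymmetric, randomised and history-dependent. Nevertheless, with high probability, each of them follows the mean-field exit boundary up to an error $N^{-\gamma}$, for any $\gamma<1/(d\vee2)$.

Both results rest on the same mechanism. A player at the exit boundary runs at a loss, and what keeps him in the game is the prospect of later profits. His decision is therefore insensitive to the near future: a perturbation $\f$ of the reward moves the boundary at time $t$ by at most
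\begin{equation}\label{eq:intro}
C\int_t^T\frac{\sup_x|\f(s,x)|}{\sqrt{s-t}}\,\rd s .
\end{equation}
This allows us to invert the linearised game. In the $N$-player game it shows that short-lived punishments are ineffective, and the remaining ones are removed by a backward induction on both time and the number of active players.

Section \ref{sec:N} describes the $N$-player game. Section \ref{sec:MFG} introduces the mean-field game and its master equation, states the results, and compares them with the literature. Examples are given in Section \ref{sec:ex} and proofs in Section \ref{sec:proofs}. The appendix collects the technical lemmata.

{\footnotesize\textbf{Notations.} We write $x=(x_1,x')\in\R\times\R^{d-1}$ and $e:=(1,0,\dots,0)$. $W$ is a $d$-dimensional Brownian motion, $(P_t)$ its semigroup, and $\cL:=\pa_t+\frac12\Delta$. Under $\P_{t,x}$, $X_s=x+W_{s-t}$, and $\E_m:=\int\E_{t,x}\,m(\rd x)$. The set $\cP$ of sub-probability measures on $\R^d$ carries the distance $\bd(m,m'):=\sup\int\f\,\rd(m-m')$, the supremum being over $1$-Lipschitz $\f$ with $|\f|\le1$. A linear derivative of a function $\Phi$ on a convex subset of $\cP$ is a function $\delta_m\Phi$ such that $\Phi(m')-\Phi(m)=\int_0^1\int\delta_m\Phi(m+\lambda(m'-m),y)(m'-m)(\rd y)\rd\lambda$. For a function $\f$ of time and space, $|\f|(s):=\sup_x|\f(s,x)|$, and $\|\f\|_q$ is the $L^q$ norm of $|\f|$ on the time interval under consideration.\par}

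\section{The game for finitely many players}\label{sec:N}

\subsection{Formulation of the problem}

Fix $T>0$, a running reward $f:[0,T]\times\R^d\times\cP\to\R$ and a terminal reward $G:\R^d\to\R$. The states $X^1,\dots,X^N$ are independent Brownian motions in $\R^d$, whose initial law $\mu_0$ has a bounded density and compact support. Decisions are taken at the \emph{dates} $k\dt$, $0\le k<n$, where $\dt:=T/n$. At each date, the active players decide simultaneously whether to stay or to exit for good. Let $\tau_i$ be the exit date of player $i$, with $\tau_i:=T$ if he never exits. His payoff is
\[
\int_0^{\tau_i}f(s,X^i_s,m^N_s)\rd s+G^+(X^i_T)\1_{\{\tau_i=T\}},\qquad m^N_s:=\frac1N\sum_{j=1}^N\delta_{X^j_s}\1_{\{s<\tau_j\}}.
\]
The positive part reflects the possibility of walking away at time $T$.

\subsection{Subgame-perfect equilibrium}

A \emph{history} at date $t$ consists of the paths of all the states up to $t$ and of all the decisions taken before $t$. A \emph{strategy} is a Borel map which assigns an exit probability to every history in which the player is active. The players randomise independently.

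\begin{definition}
A strategy profile is a \emph{subgame-perfect equilibrium} if, after every history, no active player can increase his expected future payoff by changing his strategy.
\end{definition}

Such equilibria exist for all $N$ and $n$, by backward induction, Nash's theorem and measurable selection. We make no uniqueness or symmetry assumption on them.

\section{The mean-field game}\label{sec:MFG}

\subsection{Formulation and assumptions}

For a function $h$ on $[t,T]\times\R^d$ and a $[t,T]$-valued stopping time $\tau$, set
\[
J^h(t,x;\tau):=\E_{t,x}\bigg[\int_t^\tau h(s,X_s)\rd s+G^+(X_T)\1_{\{\tau=T\}}\bigg],\qquad u^h(t,x):=\sup_\tau J^h(t,x;\tau).
\]
We allow any filtration in which $X$ is a Brownian motion, so that randomised stopping times are included. For a flow $(m_s)$ in $\cP$, we write $F(m_\cdot)(s,x):=f(s,x,m_s)$.

\begin{definition}
A \emph{mean-field equilibrium} (MFE) from $(t,m)$ consists of a flow $(m_s)$ and a stopping time $\tau$, optimal for $F(m_\cdot)$ from $m$-almost every point, such that $m_s=\P_m[X_s\in\cdot\,,\,s<\tau]$ for $s\in[t,T)$.
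\end{definition}

\begin{assumption}\label{ass}
There are constants $L\ge1$ and $\kappa\in(0,1]$ with the following properties.

(A1) The functions $\f=G$ and $\f=f(t,\cdot,m)$ satisfy
\begin{equation}\label{eq:cone}
\pa_1\f\ge1/L,\qquad|\nabla\f|\le L,\qquad\nabla\f\text{ is $L$-Lipschitz}.
\end{equation}
The function $f$ is $L$-Lipschitz in $t$, and $|f(t,x,m)|\le L$ when $G(x)=0$. It has a linear derivative $\delta_mf(t,x,m,y)$ which is $L$-Lipschitz in $(t,x,m)$, and which is bounded by $L$ together with its first two derivatives in $y$.

(A2) If $f(t,x,m)\ge-\kappa$, then $u^{F(m_\cdot)}(t,x)\ge\kappa$ for every Borel flow such that $m_s\le P_{s-t}m$, $s\in[t,T]$.

(A3) $\int\big(f(t,x,m)-f(t,x,m')\big)(m-m')(\rd x)\le0$ for all $t$, $m$, $m'$.
\end{assumption}

Condition (A3) is the monotonicity condition of Lasry and Lions. Condition (A2) says that a player who breaks even today has a positive option value, however the others leave afterwards. This is the hysteresis effect of Dixit \cite{Dixit}. Section \ref{sec:ex} reduces it, for competitive games, to a sign condition at maturity.

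Let $\Lambda:=L^2$. A \emph{slab} of width $a$ is a set $\{\psi(x')<x_1\le\psi(x')+a\}$ with $\psi$ $\Lambda$-Lipschitz. Given an arbitrary $M>0$, our state space is
\[
\cM=\cM_M:=\big\{m\in\cP:\ m(S)\le Ma\text{ for every $a>0$ and every slab $S$ of width }a\big\}.
\]
It is convex and closed, and it is stable under the heat flow and under removal of mass. Any measure in $\cP$ with a bounded, compactly supported density belongs to $\cM_M$ for large $M$.

\subsection{Master equation}

Given $U:[0,T]\times\R^d\times\cM\to[0,\infty)$, let $m^+$ be the restriction of $m$ to $\{U(t,\cdot,m)>0\}$. The master equation is
\begin{equation}\label{eq:ME}
\min\bigg\{-\pa_tU-\frac12\Delta_xU-\frac12\int\Delta_y\delta_mU(t,x,m,y)\,m^+(\rd y)-f(t,x,m^+),\ U\bigg\}=0,\qquad U(T,\cdot)=G^+.
\end{equation}
This is the form taken by the equation of \cite{PT} when the interaction is through the active players. The restriction $m^+$ plays the role of their survival process.

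For a $\Lambda$-Lipschitz $\psi$, let $\zeta_\psi(y):=y_1-\psi(y')$. We say that a continuous function $w$ belongs to $\cW(\psi)$, with constants $C>0$ and $\alpha\in(0,1)$, if it vanishes on $\{\zeta_\psi\le0\}$, is $C^2$ on $\{\zeta_\psi>0\}$, and satisfies there
\[
|w|+|\nabla w|+(\zeta_\psi\wedge1)^{1-\alpha}|D^2w|\le C.
\]
In this case $D^2w$ is integrable on $\{\zeta_\psi>0\}$ with respect to every $m\in\cM$.

\begin{definition}\label{def:classical}
A continuous function $U\ge0$, uniformly Lipschitz in $x$, with $U(T,\cdot)=G^+$, is a \emph{classical solution} of \eqref{eq:ME} if the following hold.

$(i)$ There are $\Lambda$-Lipschitz functions $\psi=\bb(t,\cdot,m)$, on whose graphs $G$ is uniformly bounded, and $c>0$, such that $U(t,\cdot,m)=0$ on $\{\zeta_\psi\le0\}$ and $U(t,\cdot,m)\ge c(\zeta_\psi\wedge1)^2$ on $\{\zeta_\psi>0\}$.

$(ii)$ For $t<T$, $\delta_mU$ exists and is continuous, $\delta_mU(t,x,m,\cdot)\in\cW(\bb(t,\cdot,m))$, and $\nabla_xU$ is Lipschitz in $x$. The constants are uniform on $\{t\le T-\theta\}$ for every $\theta>0$.

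$(iii)$ For $t<T$, $\pa_tU$ and $D^2_xU$ exist and are continuous on $\{U(t,x,m)>0\}$, and $D^2_y\delta_mU$ is continuous on $\{U(t,y,m)>0\}$.

$(iv)$ Equation \eqref{eq:ME} holds whenever $t<T$ and $x_1\ne\bb(t,x',m)$.
\end{definition}

The free boundary has to be excepted in $(iv)$: as in the standard obstacle problem, $D^2_xU$ jumps across it.

\subsection{Main results}

The three theorems hold under Assumption \ref{ass}. They also hold without (A3) if $T\le T_\star$, for some $T_\star>0$ depending only on $d$, $L$, $\kappa$ and $M$ (on $\mu_0$ instead of $M$ in Theorem \ref{th:conv}).

\begin{theorem}\label{th:MFE}
For every $(t,m)\in[0,T]\times\cM$ there is a unique MFE. Its stopping time is the first hitting time, capped at $T$, of a set $\{x_1\le b(s,x')\}$ with $b$ continuous. Its value $U(t,x,m):=u^{F(m_\cdot)}(t,x)$ is Lipschitz in $m$ for the total variation norm.
\end{theorem}

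\begin{theorem}\label{th:ME}
The function $U$ is the unique classical solution of the master equation \eqref{eq:ME}.
\end{theorem}

For the last result, let $(m_s)$ and $b$ correspond to the MFE from $(0,\mu_0)$. For $a\in\R$, let $\tau^i(a)$ be the first time, capped at $T$, at which $X^i$ belongs to $\{x_1\le b(s,x')-a\}$.

\begin{theorem}\label{th:conv}
Let $0<\gamma<1/(d\vee2)$ and $K\ge2$. There is a constant $C$ such that, for all $N$, all $n\in[N^2,N^K]$ and every subgame-perfect equilibrium, with probability at least $1-C/N$,
\[
\tau^i(-CN^{-\gamma})\le\tau_i\le\tau^i(CN^{-\gamma})\ \text{ for all }i,\qquad\text{and}\qquad\sup_{s<T}\bd(m^N_s,m_s)\le CN^{-\gamma}.
\]
Moreover, the equilibrium payoff $V^{N,i}$ of player $i$ given the initial states satisfies $\E|V^{N,i}-U(0,X^i_0,\mu_0)|\le CN^{-\gamma}$.
\end{theorem}

\begin{remark}
Our model is narrower than that of \cite{PT}. The dynamics do not depend on the population, the players who have left no longer interact, and the rewards have the threshold structure \eqref{eq:cone}. We make no claim for general stopping regions, for measures outside the sets $\cM_M$, or for $N$-player games in which reactions are instantaneous.
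\end{remark}

\subsection{Comparison with the literature}

Theorems \ref{th:ME} and \ref{th:conv} are the counterparts for optimal stopping of the main results of \cite{CDLL}, without common noise. We borrow from \cite{CDLL} the plan of differentiating the equilibrium with respect to its initial measure. To our knowledge, no classical solution was previously available for a game of stopping of diffusions. Pure threshold rules appear in dimension one in Dumitrescu, Leutscher and Tankov \cite{DLT}, and in Souganidis, Xu and Zariphopoulou \cite{SXZ}, who use continuity of the boundaries to obtain existence. Uniqueness under monotonicity conditions is proved in \cite{B18,BDT,CDD}. The cooperative problem, treated by Cardaliaguet, Jackson and Souganidis \cite{CJS}, leads to a different equation.

The papers \cite{CDL,PT,CDD,SXZ} build approximate Nash equilibria from an MFE. In the converse direction, \cite{CDL} identifies the limits of equilibria in which the players do not react to each other's exits, and Nutz, San Mart\'in and Tan \cite{NST} analyse an explicit model. Lacker's closed-loop limit theorem \cite{Lacker} concerns drift controls, where the noise hides individual deviations. When deviations are visible, retaliation can sustain equilibria which have no mean-field counterpart, see Doncel, Gast and Gaujal \cite{DGG}. Theorem \ref{th:conv} shows that this does not happen here.

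Several of our tools have classical origins. The probabilistic formula for $\nabla u$ is in the spirit of De Angelis and Stabile \cite{DS}, and the gradient bounds use Bernstein's method. Passing from Lipschitz to $C^{1,\alpha}$ free boundaries by a boundary Harnack inequality is an idea of Athanasopoulos and Caffarelli \cite{AC}. Serfaty and Serra \cite{SS} differentiate the free boundary of the elliptic obstacle problem with respect to the data. Iterated dominance was used in dynamic games with Brownian shocks by Frankel and Pauzner \cite{FP}.

\section{Examples}\label{sec:ex}

Consider the condition that a player who is indifferent at maturity runs at a loss:
\begin{equation}\label{eq:T}
f(T,x,m)\le-\kappa_0<0\quad\text{for all $m\in\cP$ and all $x$ such that }G(x)=0.
\end{equation}

\begin{proposition}\label{prop:ex}
Assume {\rm(A1)} and \eqref{eq:T}. Then {\rm(A2)} holds for small $T$, with $\kappa$ independent of $T$. If in addition $\delta_mf\le0$, then {\rm(A2)} holds for every $T$.
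\end{proposition}

\begin{proof}
Let $f(t,x,m)\ge-\kappa$, with $\kappa\le\kappa_0/(4L^2)$. If $T-t\le\theta$ and $\theta$ is small, then $f(T,x,m)\ge-\kappa_0/2$, so that $G(x)\ge\kappa_0/(2L^2)$ by \eqref{eq:cone}. Staying until $T$ yields at least $G(x)-C\sqrt\theta\ge\kappa$. This proves the first claim.

Let now $T-t>\theta$ and $\delta_mf\le0$. Then $f(s,\cdot,m_s)\ge f(s,\cdot,P_{s-t}m)\ge f(t,\cdot,m)-C(s-t)$. Set $v:=\nabla f(t,x,m)$ and take $r<\theta/2$. Stop at $t+r$ if $v\cdot W_r\le0$, and at $t+2r$ otherwise. By Taylor's formula this yields at least
\[
r\,\E[(v\cdot W_r)^+]-2\kappa r-Cr^2\ge cr^{3/2}-2\kappa r-Cr^2,
\]
which exceeds $\kappa$ if we choose first $r$ and then $\kappa$ small.
\end{proof}

\subsection{Wars of attrition}
Let $x_1$ be the productivity of a firm and $x'$ its location, and take
\[
f(t,x,m)=x_1-1-\lambda\int\exp(-|x'-y'|^2)\,m(\rd y),\qquad G(x)=x_1 .
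\]
The kernel is non-negative and positive semi-definite. Hence our results apply for every $\lambda\ge0$, $T$ and $d$.

\subsection{Runs}
Take $f(t,x,m)=x_1-1-\lambda(1-m(\R^d))$ and $G(x)=x_1$, with $\lambda>0$. Each exit now encourages further exits, and (A3) fails. Our results apply for every $\lambda$ on a sufficiently short horizon.

\section{Proofs of the main results}\label{sec:proofs}

The constants $C,c>0$ depend only on $d$, $L$, $\kappa$, $M$ and an upper bound for $T$, unless a further dependence is indicated. A \emph{reward} is a Borel function $h$ such that each $h(s,\cdot)$ satisfies \eqref{eq:cone} and is bounded by $L+1$ on $\{G=0\}$. It is \emph{admissible} if $h\le-\kappa/2$ on $\{u^h<\kappa\}$. A flow generated by a stopping time satisfies $m_r\le P_{r-s}m_s$ for $s\le r$. For such a flow, (A2) shows that $h=F(m_\cdot)$ is admissible, and even that
\begin{equation}\label{eq:loss}
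h<-\kappa\quad\text{on }\{u^h<\kappa\}.
\end{equation}
By Lemma \ref{lem:single}, an admissible reward with value $u$ has a \emph{boundary} $b$, that is, $\cC:=\{u>0\}=\{\zeta>0\}$ with $\zeta(s,x):=x_1-b(s,x')$. The exit time $\tau^b$ from $\cC$, capped at $T$, is optimal. We set
\[
p:=\pa_1u,\qquad D(t,x):=\E_{t,x}[\tau^b-t]+\P_{t,x}\big[\tau^b=T,\ G(X_T)>0\big].
\]
Finally, $P^b_{t,s}m$ denotes the law under $\P_m$ of $X_s$ on the event that $X$ stays strictly above $b$ on $[t,s]$.

\subsection{Proof of Theorem \ref{th:MFE}}

The following estimate is used in all three proofs.

\begin{proposition}\label{prop:stab}
Let $m\in\cM$, and let $h$, $h'$ be admissible on $[t,T]$, with boundaries $b$, $b'$. Set $m_s:=P^b_{t,s}m$, $m'_s:=P^{b'}_{t,s}m$ and $\xi:=\big(h-F(m_\cdot)\big)-\big(h'-F(m'_\cdot)\big)$. Then
\[
\|b-b'\|_\infty+\sup_s\|m_s-m'_s\|_\TV+\|h-h'-\xi\|_\infty\le C\|\xi\|_4 .
\]
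\end{proposition}

\begin{proof}
Let $\beta:=\|b-b'\|_\infty<\infty$ and $k(s):=\|m_s-m'_s\|_\TV$. Lemmata \ref{lem:flow}$(i)$ and \ref{lem:single}$(iv)$ give
\[
k\le C\beta,\qquad|h-h'-\xi|\le Ck,\qquad\beta\le C\|\xi\|_4+C\|k\|_4 .
\]
For small $T$ we conclude at once, since $\|k\|_4\le CT^{1/4}\beta$. Under (A3), let $\cR$ be the regret of $\tau^{b'}$ for $h$ and $\cR'$ the regret of $\tau^b$ for $h'$, as in Lemma \ref{lem:flow}$(iv)$. Then
\[
\cR+\cR'=\int_t^T\!\!\int(h-h')\,\rd(m_s-m'_s)\,\rd s\le\int_t^T|\xi|(s)k(s)\rd s\le C\beta\|\xi\|_4 .
\]
That lemma yields $\|k\|_1\le\E_m|\tau^b-\tau^{b'}|\le C(\beta\|\xi\|_4)^{1/2}$. Hence $\|k\|_4\le\|k\|_\infty^{3/4}\|k\|_1^{1/4}\le C\beta^{7/8}\|\xi\|_4^{1/8}$, and Young's inequality gives $\beta\le C\|\xi\|_4$.
\end{proof}

Consider the functions $b$ which are $\Lambda$-Lipschitz in $x'$, satisfy \eqref{eq:btime}, and whose graph at time $T$ is $\{G=0\}$. They form a convex set, compact for locally uniform convergence. Map $b$ to the boundary of $F(P^b_{t,\cdot}m)$. If $b_n\to b$, then $P^{b_n}_{t,s}m\to P^b_{t,s}m$ in total variation, by \eqref{eq:Z} and because $m$ does not charge $\Lambda$-Lipschitz graphs. The map is thus continuous by Lemma \ref{lem:single}$(iv)$, and Schauder's theorem provides an MFE.

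The reward of any MFE is admissible, and its stopping time equals $\tau^b$ by Lemma \ref{lem:flow}$(iv)$. Uniqueness follows from Proposition \ref{prop:stab} with $\xi=0$. In particular, the restriction of the MFE to $[s,T]$ is the MFE from $(s,m_s)$.

Now compare the MFEs from $(t,m)$ and $(t',m')$, where $t\le t'$. Apply the proposition from $(t',m')$, so that $\xi=F(P^b_{t,\cdot}m)-F(P^b_{t',\cdot}m')$. By Lemma \ref{lem:flow}$(ii)$--$(iii)$, on $[t',T]$,
\begin{align}
\|b-b'\|_\infty+\|h-h'\|_\infty+\sup_s\bd(m_s,m'_s)&\le C\big(t'-t+\bd(m,m')\big)^{1/2},\label{eq:holder}\\
\|b-b'\|_\infty+\|h-h'\|_\infty+\sup_s\|m_s-m'_s\|_\TV&\le C\|m-m'\|_\TV\quad\text{if }t=t'.\label{eq:lip}
\end{align}
Since $|u^h-u^{h'}|\le\|h-h'\|_1$, the theorem follows. With \eqref{eq:utime}, we also see that $U$ is continuous. \qed

\subsection{Proof of Theorem \ref{th:ME}}

Fix $t<T$ and $m\in\cM$. Let $(m_s)$, $h$, $u$, $b$ and $\tau=\tau^b$ correspond to the MFE from $(t,m)$. For $\f\in L^\infty([t,T]\times\R^d)$, set
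\[
V\f(s,y):=\E_{s,y}\int_s^\tau\f(r,X_r)\rd r .
\]
Derivatives on the graph of $b$ are limits from $\cC$; they exist by Lemma \ref{lem:reg}. Property $(i)$ of Definition \ref{def:classical}, and the requirements on $\nabla_xU$ and $D^2_xU$, follow from Lemmata \ref{lem:single} and \ref{lem:reg}.

\step{1} \emph{The response of the population.} On the graph of $b$, for $s<T$, we have $\pa_{11}u\ge c$, and we set $B\f:=\pa_1V\f/\pa_{11}u$. This is the limit of $V\f/p$ along vertical lines, so that $|B\f|\le C\|\f\|_4$ by Lemma \ref{lem:single}$(ii)$--$(iii)$. Define the symmetric non-negative form
\[
Q(\f,g):=\E_m\bigg[\frac{\pa_1V\f\;\pa_1Vg}{\pa_{11}u}(\tau,X_\tau)\,\1_{\{t<\tau<T\}}\bigg].
\]
For $a>0$, $|Vg(\tau,X_\tau+ae)|$ is at most the conditional expectation of $\int_\tau^{\tau^{b-a}}|g|(s)\rd s$. Divide by $a$, and use Lemma \ref{lem:flow}$(i)$ and Fatou's lemma. This gives, for $s\ge t$,
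\begin{equation}\label{eq:Qbound}
\E_m\big[|\pa_1Vg|(\tau,X_\tau)\1_{\{s<\tau<T\}}\big]\le C\int_s^T|g|(r)\rd r,\qquad\text{hence}\qquad|Q(\f,g)|\le C\|\f\|_4\|g\|_1 .
\end{equation}
If $(t_n,m_n)\to(t,m)$, and $\f_n\to\f$, $g_n\to g$ weakly-$*$, then
\begin{equation}\label{eq:Qcont}
Q_n(\f_n,g_n)\longrightarrow Q(\f,g).
\end{equation}
Indeed, represent the initial points so that they converge almost surely. The exit times then converge, by \eqref{eq:holder} and because $X$ passes strictly below $b$ immediately after $\tau$, see \eqref{eq:Y}. On $\{\tau<T-\theta\}$ the integrands are bounded and converge by Lemma \ref{lem:reg}. The remaining part is $O(\theta)$ by \eqref{eq:Qbound}.

In particular, $Q(\f,\cdot)$ is sequentially weakly-$*$ continuous. It is therefore represented by a function $\cQ\f\in L^1$, and \eqref{eq:Qbound} gives $\int|\cQ\f|(s,z)\rd z\le C\|\f\|_4$ for almost every $s$.

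\step{2} \emph{The adjoint equation.} For a flow $\nu$ of signed measures, set
\[
A\nu(s,z):=\int\delta_mf(s,z,m_s,y)\nu_s(\rd y),\qquad A^*\nu(s,y):=\int\delta_mf(s,z,m_s,y)\nu_s(\rd z).
\]
We claim that $I-A^*\cQ$ is invertible on $L^\infty$, with an inverse of norm at most $C$. We have $\|A^*\cQ\chi\|_\infty\le C\|\chi\|_4$, which settles the case of small $T$.

Under (A3), $\langle A^*\nu,\nu\rangle\le0$, where the bracket is the space-time pairing. To see this, differentiate (A3) in the direction $\nu_s$ at $(1-\e)m_s+\e|\nu_s|/(2\|\nu_s\|_\TV)$, and let $\e\to0$. Suppose that $\chi=\chi_0+\lambda A^*\cQ\chi$ with $\lambda\in[0,1]$. Pairing with $\cQ\chi$ gives $Q(\chi,\chi)\le Q(\chi,\chi_0)$. By the Cauchy--Schwarz inequality for $Q$, we get $Q(\chi,\chi)\le C\|\chi_0\|_\infty^2$, and then $|Q(\chi,g)|\le C\|\chi_0\|_\infty\|g\|_\infty$. Thus the $L^1$ norm of $\cQ\chi$, and with it $\|\chi\|_1$, is at most $C\|\chi_0\|_\infty$. Since
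\[
\|\chi\|_\infty\le\|\chi_0\|_\infty+C\|\chi\|_\infty^{3/4}\|\chi\|_1^{1/4},
\]
we obtain $\|\chi\|_\infty\le C\|\chi_0\|_\infty$. The claim follows by the method of continuity.

Fix $x$, and let $\varpi\in L^1$ be the occupation density defined by $\langle\f,\varpi\rangle=V\f(t,x)$. Let $\chi$ solve
\begin{equation}\label{eq:adj}
\chi=A^*(\varpi+\cQ\chi),\qquad\text{and set}\qquad w(t,x,m,y):=V\chi(t,y).
\end{equation}
By this equation, $\chi$ is bounded and Lipschitz in space, uniformly in $(t,x,m)$. Lemma \ref{lem:reg} shows that $w(t,x,m,\cdot)\in\cW(b(t,\cdot))$, with uniform constants for $t\le T-\theta$.

Equation \eqref{eq:adj} means that $\langle\chi,\nu\rangle=V(A\nu)(t,x)+Q(\chi,A\nu)$ for all $\nu\in C_c((t,T)\times\R^d)$. By \eqref{eq:holder}, \eqref{eq:Qcont} and Lemma \ref{lem:reg}$(iii)$, this identity passes to weak-$*$ limits when $(t_n,x_n,m_n)\to(t,x,m)$. By uniqueness, $\chi$ is weakly-$*$ continuous in $(t,x,m)$. Lemma \ref{lem:reg}$(iii)$ then shows that $w$ is continuous, and that $D^2_yw$ is continuous on $\{U(t,y,m)>0\}$. Note also that $w$ is unchanged if $m$ is replaced by a measure between $m^+$ and $m$, since this changes neither the MFE nor $Q$.

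\step{3} \emph{We show that $\delta_mU=w$.} Let $m'\in\cM$, and mark with $\e$ the objects attached to $(t,m+\e(m'-m))$. By \eqref{eq:lip} and (A1), $\f^\e:=(h^\e-h)/\e$ and $\nabla\f^\e$ are bounded, $\nu^\e_s:=(m^\e_s-m_s)/\e$ is bounded in total variation, and $\f^\e=A\nu^\e+O(\e)$ uniformly. Take a sequence $\e\to0$ along which $\f^\e\to\f$ weakly-$*$.

We first differentiate the boundary. Let $(s,y)\in\cC$ with $s<T$, and let $a=O(\e)$, of either sign. From $y+ae$, use the stopping time which is optimal for $h$ from $y$. By Taylor's formula and \eqref{eq:grad},
\[
u^\e(s,y+ae)\ge u(s,y)+ap(s,y)+\e V\f^\e(s,y)-C\e^2p(s,y).
\]
Let $y$ tend vertically to the boundary. The right-hand side is eventually positive if $a>-\e B\f^\e+C\e^2$. Thus $b^\e-b\le-\e B\f^\e+C\e^2$, and symmetrically $b-b^\e\le\e B^\e\f^\e+C\e^2$. By Lemma \ref{lem:reg}$(iii)$,
\begin{equation}\label{eq:db}
(b^\e-b)/\e\longrightarrow-B\f\quad\text{locally uniformly on }[t,T)\times\R^{d-1}.
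\end{equation}

Next we differentiate the flow. With $\sigma:=\tau\wedge\tau^\e$,
\[
\langle\chi,\nu^\e\rangle=\int V^\e\chi(t,\cdot)\,\rd(m'-m)+\frac1\e\E_m\big[(V^\e\chi-V\chi)(\sigma,X_\sigma)\big].
\]
In the last term, the event $\{\sigma=t\}$ contributes $O(\e)$, because the integrand is $O(\e)$ and vanishes outside a slab of width $C\e$. The event $\{\sigma>T-\theta\}$ contributes $O(\theta)$, by Lemma \ref{lem:flow}$(i)$. On the remaining event, $X_\sigma$ lies on the higher of the two graphs. There, by the mean value theorem, \eqref{eq:db} and Lemma \ref{lem:reg}, the integrand divided by $\e$ is bounded and tends to $(B\f\,\pa_1V\chi)(\tau,X_\tau)$. Hence
\[
\langle\chi,\nu^\e\rangle\longrightarrow\int w\,\rd(m'-m)+Q(\f,\chi).
\]
On the other hand, \eqref{eq:adj} gives
\[
\langle\chi,\nu^\e\rangle=\langle A\nu^\e,\varpi+\cQ\chi\rangle\longrightarrow V\f(t,x)+Q(\chi,\f).
\]
As $Q$ is symmetric, $V\f(t,x)=\int w\,\rd(m'-m)$. Finally, $V\f^\e\le(u^\e-u)/\e\le V^\e\f^\e$ by optimality, and both bounds tend to $V\f$. So $U(t,x,\cdot)$ has the directional derivative $\int w\,\rd(m'-m)$. Since $w$ is continuous, it is a linear derivative of $U$.

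\step{4} \emph{The equation.} For $\lambda\in[0,1]$, let $\mu^{\e,\lambda}:=(1-\lambda)m+\lambda m_{t+\e}$, and let $\psi^{\e,\lambda}$ be the boundary at time $t+\e$ of the MFE from $(t+\e,\mu^{\e,\lambda})$. We claim that, uniformly in $\lambda$,
\begin{equation}\label{eq:smallo}
\sup_{s\in[t,t+\e]}\|\psi^{\e,\lambda}-b(s,\cdot)\|_\infty=o(\sqrt\e).
\end{equation}
By Lemma \ref{lem:reg}$(i)$ and Proposition \ref{prop:stab}, it suffices to show that $k_\e(r):=\bd(P^b_{t+\e,r}m,m_r)$ is $o(\sqrt\e)$ in $L^4(t+\e,T)$. Lemma \ref{lem:flow}$(iii)$ gives $k_\e\le C\sqrt\e$. Fix $r\in(t,T)$ and a continuous $g$ with $|g|\le1$, and let $v(s,y):=\E_{s,y}[g(X_r)\1_{\{\tau>r\}}]$. By Lemma \ref{lem:reg}, $v(t+\e,\cdot)\in\cW(b(t+\e,\cdot))$ for small $\e$, with constants independent of $\e$ and $g$. Lemma \ref{lem:exp} gives $\int v(t+\e,\cdot)\,\rd(m_{t+\e}-m)=O(\e)$, so that $k_\e(r)=O(\e)$. The claim follows by dominated convergence.

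Since $u(t+\e,x)=U(t+\e,x,m_{t+\e})$, Step 3 gives
\[
u(t+\e,x)-U(t+\e,x,m)=\int_0^1\!\!\int w(t+\e,x,\mu^{\e,\lambda},y)(m_{t+\e}-m)(\rd y)\,\rd\lambda .
\]
Apply Lemma \ref{lem:exp}$(i)$ together with \eqref{eq:smallo} and the continuity of $D_y^2w$, letting first $\e\to0$ and then $r\to0$. We find that the right-hand side equals $\frac\e2\int\Delta_yw(t,x,m,y)\,m^+(\rd y)+o(\e)$.

If $u(t,x)>0$, then $\pa_tu(t,x)=-\frac12\Delta u(t,x)-f(t,x,m^+)$, because $h$ is continuous and $m_t=m^+$. The right derivative of $U$ in $t$ therefore exists on $\{U>0\}$ and equals
\[
-\frac12\Delta_xU-\frac12\int\Delta_y\delta_mU\,\rd m^+-f(t,x,m^+).
\]
This expression is continuous, since the slab of width $r$ above the boundary contributes $O(r^\alpha)$ to the integral. Hence it is a two-sided derivative. Below the boundary, $U$ vanishes locally and $f(t,x,m^+)<0$ by \eqref{eq:loss}. Thus $U$ is a classical solution.

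\step{5} \emph{Uniqueness.} Let now $U$ be any classical solution. Constants in this step may depend on $U$ and on the distance to $T$. By Definition \ref{def:classical}$(i)$, $\bb$ is continuous. Moreover, if two sections $U(s,\cdot,\mu)$ differ by at most $\beta(1+|G|)$, then their boundaries differ by at most $C\sqrt\beta$.

We first show that $U(t,\cdot,m^+)=U(t,\cdot,m)$. Let $\beta(\lambda):=\sup_x|U(t,x,m-\lambda(m-m^+))-U(t,x,m)|$. Along this segment, on the support of $m-m^+$, $\delta_mU$ vanishes outside a slab of width $C\sqrt{\beta(\lambda)}$ and is bounded by $C\sqrt{\beta(\lambda)}$. So $\beta(\lambda)\le C\int_0^\lambda\beta$, and $\beta=0$.

We now construct a flow. Let $t_k:=t+k\e$, $\mu_{(0)}:=m^+$ and $\mu_{(k+1)}:=(P_\e\mu_{(k)})^+$, where the restriction is taken at time $t_{k+1}$. Set $v_k:=U(t_k,\cdot,\mu_{(k)})$, $\psi_k:=\bb(t_k,\cdot,\mu_{(k)})$ and $\zeta_k:=\zeta_{\psi_k}$. Then
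\begin{equation}\label{eq:scheme}
v_{k+1}(x)-v_k(x)=U(t_{k+1},x,P_\e\mu_{(k)})-U(t_k,x,P_\e\mu_{(k)})+\int_0^1\!\!\int(P_\e w_\lambda-w_\lambda)\,\rd\mu_{(k)}\rd\lambda,
\end{equation}
where $w_\lambda:=\delta_mU(t_k,x,(1-\lambda)\mu_{(k)}+\lambda P_\e\mu_{(k)},\cdot)$. The equation gives $|\pa_tU|\le C(1+|G|)$ on $\{U>0\}$, and the inner integral is $O(\e)$ by Lemma \ref{lem:exp}$(ii)$. Hence $|v_k-v_l|\le C|t_k-t_l|(1+|G|)$ and $|\psi_k-\psi_l|\le C|t_k-t_l|^{1/2}$. Likewise, the boundary attached to $w_\lambda$ is within $C\sqrt\e$ of $\psi_k$.

Fix $R$ large and $r$ small, and split the inner integral in \eqref{eq:scheme} into three parts.

The set $\{\zeta_k\le R\sqrt\e\}$ contributes at most $C\sqrt\e\,\mu_{(k)}(\zeta_k\le R\sqrt\e)$. A player in this set is removed at the next step with probability at least $c_R>0$, and the total mass removed is at most one. These contributions therefore sum over $k$ to at most $C_R\sqrt\e$.

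The set $\{R\sqrt\e<\zeta_k\le r\}$ contributes at most $C\e(r^\alpha+1/R)$, by Lemma \ref{lem:exp}$(ii)$.

The set $\{\zeta_k>r\}$ contributes $\frac\e2\int\Delta_y\delta_mU(t_k,x,\mu_{(k)},\cdot)\,\rd\mu_{(k)}+O(\e r^\alpha)+o(\e)$. This is uniform in $k$ and locally uniform in $x$, because the measures $\mu_{(k)}\le P_{k\e}m$ stay in a compact set.

Along a subsequence, the $\psi_k$ converge locally uniformly to a continuous $b$ on $[t,T)\times\R^{d-1}$. By \eqref{eq:Z}, $\mu_{(k)}\to m_s:=P^b_{t,s}m$ when $t_k\to s$. The function $v(s,x):=U(s,x,m_s)$ has boundary $b$, is locally Lipschitz in $s$, and has a Lipschitz gradient in $x$. Sum \eqref{eq:scheme} over $k$, use \eqref{eq:ME}, and let $\e\to0$, then $R\to\infty$ and $r\to0$. We obtain $\cL v+F(m_\cdot)=0$ on $\{v>0\}$. Below $b$, \eqref{eq:ME} gives $F(m_\cdot)\le0$. Moreover, $v(s,\cdot)\to G^+$ as $s\to T$. By the It\^o--Krylov formula, $v=u^{F(m_\cdot)}$ and $\tau^b$ is optimal. So $(m_s)$ is the MFE from $(t,m)$, and $U(t,\cdot,m)=v(t,\cdot)$ is its value. \qed

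\subsection{Proof of Theorem \ref{th:conv}}

Fix a subgame-perfect equilibrium. We may assume that $N$ is large. Set $\rho:=N^{-\gamma}$ and $\pi:=N^{-K-1}$. An event is \emph{negligible} if its probability is at most $\exp(-N^c)$, for some $c>0$ independent of the history and of the equilibrium. A \emph{play} from a history $H$ is a continuation of the game in which all players but at most one use their equilibrium strategies.

Let $E$ and $M$ be the event and the constant of Lemma \ref{lem:LLN}. A history $H$ is \emph{$\ell$-safe} if $\P[E^c|H]\le\pi^\ell$, and \emph{safe} if this holds with $\ell=1$. Let $\mu^H$ be the empirical measure of the active players at $H$, normalised by $N$, and let $\bar\mu^H$ be the average of its translates by $ae$, $a\in[0,\rho]$. If $H$ is safe, then $\bar\mu^H\in\cM$ by Fubini's theorem. We denote by $h^H$, $u^H$, $b^H$ and $(m^H_s)$ the MFE started from $\bar\mu^H$ at the date of $H$.

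A decision \emph{follows $b$ up to $a$} if the player stays when $\zeta>a$ and exits when $\zeta<-a$. On $E$, by \eqref{eq:btime} and because $(\dt)^{1/4}=o(\rho)$, a player whose decisions all follow $b$ up to $a$ exits between his hitting times of $b+a+\rho$ and of $b-a-\rho$.

The next lemma is the $N$-player form of \eqref{eq:intro}.

\begin{lemma}\label{lem:best}
There is $C_1\ge1$ such that the following holds for every $C'$ and all large $N$. Let $H$ be a history at a date $t<T$ and $i$ an active player. Let $h$, $u$, $b$ correspond to an MFE on $[t,T]$, and let $\rho\le\e\le1/C_1$. Assume that, whatever strategy player $i$ uses from $H$ against the equilibrium, we have outside an event of probability $C'\pi$
\[
(a)\quad\|F(m^N)-h\|_4\le\e,\qquad\qquad(b)\quad F(m^N)\le-\kappa/2\ \text{ on }\{u=0,\ s<T\}.
\]
Then every decision that player $i$ takes at $H$ with positive probability follows $b$ up to $a:=C_1\e$. The requirement to stay holds under $(a)$ alone.
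\end{lemma}

\begin{proof}
Let $x$ be the state of the player. Exiting yields $0$. Under $(a)$, H\"older's inequality gives $\int_t^\tau|F(m^N)-h|\le\e(\tau-t)^{3/4}$. In all cases, $|F(m^N)-h|\le2L$.

Suppose that $\zeta(t,x)>a$. Let $\tau$ be optimal for $h$ from $y:=x-ae/2$, and let the player exit at the first date after $\tau$. By Lemma \ref{lem:single}$(iii)$, $\E[(\tau-t)^{3/4}]\le CD(t,y)$. His payoff is thus at least
\[
u(t,y)+\Big(\frac a{2L}-C\e\Big)D(t,y)-C\dt-CC'\pi .
\]
This is positive for $C_1$ large, since $u(t,y)\ge c\rho^2$. So he stays.

Suppose that $\zeta(t,x)<-a$, and that the player stays. Let $\tau\ge t+\dt$ be his exit time and $\cR:=-J^h(t,x;\tau)$. We bound $\cR$ from below in three ways. First, $J^h(t,x+ae;\tau)\le0$, so that $\cR\ge a\dt/L$.

Second, let $\sigma:=\inf\{s:|X_s-x|\ge ca\}\wedge(t+c^2a^2)\wedge T$. For $c$ small, $u(s,X_s)=0$ on $[t,\sigma]$ by \eqref{eq:Y}. Dynamic programming and \eqref{eq:loss} give
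\[
\cR\ge\E\int_t^{\tau\wedge\sigma}|h(s,X_s)|\rd s\ge\kappa\,\E[\tau\wedge\sigma-t]\ge ca^2\,\P[\tau>\sigma].
\]

Third, let $\bar h(s):=ca(s-t)^{-1/4}\1_{\{s\ge t+a^2/2\}}$. For $c$ small, $0\le\bar h\le\kappa/2$, so that $h+\bar h$ is admissible by \eqref{eq:loss}. By Lemma \ref{lem:single}$(iv)$, its boundary at time $t$ is within $a$ of $b$. Hence $J^{h+\bar h}(t,x;\tau)\le0$, which gives $\cR\ge ca\,\E[(\tau-t)^{3/4}\1_{\{\tau\ge t+a^2\}}]$. Together with the second bound,
\[
\E\big[(\tau-t)^{3/4}\1_{\{\tau>\sigma\}}\big]\le C\cR/a .
\]
Before $\sigma$, condition $(b)$ gives $F(m^N)\le\min\{h+2L,-\kappa/2\}\le c_1h$, with $c_1:=\kappa/(8L)$. The payoff of the player is therefore at most
\[
-\cR+(1-c_1)\cR+C\e\cR/a+CC'\pi\le-c_1\cR/2+CC'\pi,
\]
for $C_1$ large. This is negative since $\pi=o(\rho\dt)$. So he exits.
\end{proof}

Let $\eta>0$ be a small constant, chosen below independently of $N$. We partition the histories at dates $t<T$ into finitely many \emph{cells}, according to the integer parts of $t/\eta$ and of $\mu^H(\R^d)/\eta$. We prove the following property for each cell.

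\begin{quote}
(P) There are $C'$ and $\ell\le C'\log N$ such that, for every $\ell$-safe $H$ in the cell and every play from $H$, outside an event of probability $C'\pi$: $E$ holds, all the decisions of the non-deviating players follow $b^H$ up to $C'\rho$, and $\sup_{s<T}\bd(m^N_s,m^H_s)\le C'\rho$.
\end{quote}

The last assertion follows from the others, after enlarging $C'$, by Lemmata \ref{lem:LLN} and \ref{lem:flow}$(i)$. Along any play, time increases and mass decreases. We may thus argue by induction, and assume (P), with constants $C'$ and $\ell$, for all the other cells which can be reached from a given one. There is nothing to prove at date $T$. Below, the constants $C$ depend neither on $C'$ nor on $\eta$.

Let $n_0:=\lceil\log_2N\rceil$, and fix an $(\ell+n_0+3)$-safe history $H$ of the cell, at date $t$. We drop the superscript $H$ from $h$, $u$, $b$ and $m_s$. Along a continuation of $H$, we denote by $H'$ the first history outside the cell and by $t'\le t+2\eta$ its date. Set
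\[
a_0:=C_0\eta^{1/4},\qquad a_{j+1}:=a_j/2+C''\rho ,
\]
where $C_0$ is a large constant of the same kind as $C$, and $C''$ is large depending on $C'$. For large $N$, all the $a_j$ are at most $a_0$. Consider the empirical flows of the players active at $H$, when they are not killed, killed at $b$, or killed at $b\pm(a_j+\rho)\1_{[t,t+2\eta]}$, $j\le n_0$. Let $E_H$ be the event that $E$ holds and that all these flows stay within $\rho$ of their means. It depends only on the Brownian paths.

Let $\cH_j$ be the set of histories in the cell which extend $H$ and satisfy two conditions. Since $H$, the martingale $\P[E_H^c|\,\cdot\,]$ has stayed below $\pi^{\ell+j+2}$, and at most $n_0-j$ players have taken a decision which has probability zero under their equilibrium strategy. By Lemma \ref{lem:LLN}, $H\in\cH_{n_0}$. We shall prove by induction on $j\le n_0$ that
\begin{equation}\label{eq:Cj}
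\text{at every history in $\cH_j$, all equilibrium decisions follow $b$ up to $a_j$.}
\end{equation}
In a play from a history in $\cH_j$, Doob's inequality shows that, outside an event of probability $\pi$, the martingale stays below $\pi^{\ell+j+1}$ until $T$. In that case $E_H$ holds and all later histories are $(\ell+1)$-safe. If $j\ge1$, those which lie in the cell belong to $\cH_{j-1}$. Outside a further event of probability $C'\pi$, the conclusion of (P) holds from $H'$. We work on the remaining event, and we also discard negligible events.

\step{1} \emph{If $\|h^{H'}-h\|_4\le a_0$ on $[t',T]$, then condition $(b)$ holds.} Let $u(s,y)=0$. By monotonicity in $y_1$, we may take $y$ on the graph of $b(s,\cdot)$.

If $s<t'-\dt$, then less than $\eta N$ players have left, so that $\bd(m^N_s,\bar\mu^H)\le C\sqrt\eta$. By \eqref{eq:utime}, $u(t,y)\le C\sqrt\eta<\kappa$. Hence $f(t,y,\bar\mu^H)<-\kappa$ by (A2), and $f(s,y,m^N_s)\le-\kappa/2$ for small $\eta$.

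If $s\ge t'-\dt$, then $u^{H'}(s\vee t',y)\le C(a_0+\sqrt{\dt})<\kappa$. By (A2), $f(t',y,\bar\mu^{H'})<-\kappa$ when $s<t'$, and $f(s,y,m^{H'}_s)<-\kappa$ when $s\ge t'$. In both cases the measure is at distance $o(1)$ from $m^N_s$, and we conclude.

\step{2} \emph{Simultaneous exits.} Let $H''$ be an $(\ell+1)$-safe history in the cell, and let $H^\sharp$ be the next history in a play from $H''$. We claim that, outside a negligible event, if $H^\sharp$ is safe,
\begin{equation}\label{eq:jump}
\|h^{H^\sharp}-h^{H''}\|_\infty\le C\sqrt\eta .
\end{equation}
Let $q_i$ be the equilibrium exit probabilities of the active players at $H''$, and $x_i$ their states. If $\sum q_i\le2\eta N$, then at most $3\eta N$ players exit, by Hoeffding's inequality, and \eqref{eq:holder} applies.

Otherwise, let $\mu^*:=\frac1N\sum(1-q_i)\delta_{x_i}$, and let $h^*$, $b^*$ correspond to the MFE started from $\bar\mu^*$ at the date of $H''$. Whatever a single player does, more than $\eta N$ players exit and $\bd(\mu^{H^\sharp},\mu^*)\le C\rho$, outside a negligible event. So $H^\sharp$ is outside the cell, and it is $\ell$-safe with probability at least $1-\pi$. By \eqref{eq:holder}, $\|h^{H^\sharp}-h^*\|_\infty\le C\sqrt\rho$. By (P), condition $(a)$ holds at $H''$ for $h^*$ and for every player, with $\e=C\sqrt\rho$. Lemma \ref{lem:best} shows that $q_i=0$ for all players above $b^*+C\sqrt\rho$. Hence $\bar\mu^{H''}-\bar\mu^*$ has mass at most $C\sqrt\rho$ above $b^*$. Proposition \ref{prop:stab}, applied from $\bar\mu^{H''}$, gives $\|h^{H''}-h^*\|_\infty\le C\sqrt\rho$. This proves \eqref{eq:jump}.

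\step{3} \emph{Proof of \eqref{eq:Cj} for $j=0$.} Consider a play from a history in $\cH_0$, and let $H''$ be its last history in the cell. We have $\bd(\bar\mu^{H''},\bar\mu^H)\le C\sqrt\eta$. By \eqref{eq:holder}, and by \eqref{eq:jump} with a union bound over the dates, $\|h^{H'}-h\|_\infty\le C\eta^{1/4}$. Since $t'-t\le2\eta$, property (P) gives condition $(a)$ with $\e=C\eta^{1/4}$. Step 1 gives condition $(b)$, and Lemma \ref{lem:best} concludes if $C_0$ is large.

\step{4} \emph{From $j$ to $j+1$.} Let $a:=a_j+\rho\le2a_0$. Let $\hat m^-\le\hat m^+$ be the empirical flows from $H$ killed at $b\pm a\1_{[t,t+2\eta]}$, and let $\beta(s)$ be the expected mass of $\hat m^+_s-\hat m^-_s$.

Fix the Brownian increments. By \eqref{eq:Z}, the starting points counted in $\beta(s)$ lie in a closed slab of width $2a$, whose $\mu^H$-mass is at most $4Ma$. A player counted in $\beta(s)$ has $\zeta\le a$ at some time before $t+2\eta$, and $\zeta>-a$ until $s$. With $Y$ as in \eqref{eq:Y}, this gives $\beta(s)\le4Ma\,q_\eta(s-t)$, where
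\[
q_\eta(r):=\P\Big[\min_{2\eta\le v\le r}Y_v\ge-4a_0-(1+\Lambda)\max_{v\le2\eta}|W_v|\Big],
\]
and $q_\eta(r):=1$ for $r<2\eta$. As $Y$ takes negative values at arbitrarily small times, $\omega:=\|q_\eta\|_{L^4(0,T)}$ tends to $0$ with $\eta$. Thus a small error in the exit rule during a short time affects mostly players who are about to leave anyway.

Consider a play from a history in $\cH_{j+1}$. By \eqref{eq:Cj}, all but $n_0$ players follow $b$ up to $a_j$ from $H$ until $H'$. Define $\hat m_s:=m^N_s$ for $s<t'$, and for $s\ge t'$ let $\hat m_s$ be the empirical flow of the players active at $H'$, killed at $b$. Up to $n_0$ players, $\hat m$ lies between $\hat m^-$ and $\hat m^+$. So does the empirical flow from $H$ killed at $b$. On $E_H$ we deduce that $\bd(\hat m_s,m_s)\le\beta(s)+C\rho$, hence
\[
\|F(\hat m)-h\|_4\le C(\omega a_j+\rho).
\]
By Lemma \ref{lem:LLN} at $H'$, we also have $\bd(\hat m_s,P^b_{t',s}\bar\mu^{H'})\le C\rho$ for $s\ge t'$. Proposition \ref{prop:stab}, applied from $(t',\bar\mu^{H'})$, now gives
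\begin{equation}\label{eq:anchor}
\|b^{H'}-b\|_\infty+\|h^{H'}-h\|_4\le C(\omega a_j+\rho)\quad\text{on }[t',T].
\end{equation}
With (P), we obtain $\|F(m^N)-h\|_4\le C(\omega a_j+C'\rho)$. We fix $\eta$ so small that $C_1C\omega\le1/2$. For $C''$ large, condition $(a)$ then holds with $\e=a_{j+1}/C_1$. Step 1 gives condition $(b)$, and Lemma \ref{lem:best} proves \eqref{eq:Cj} for $j+1$.

\step{5} \emph{Conclusion.} Apply Step 4 to the plays from $H\in\cH_{n_0}$, and note that $a_{n_0-1}=O(\rho)$. Before $t'$, the non-deviating players follow $b$ up to $O(\rho)$ by \eqref{eq:Cj}. From $t'$ on, they do so by (P) and \eqref{eq:anchor}. This proves (P) for the cell, with $\ell+n_0+3$ in place of $\ell$, and completes the induction.

Outside a negligible event, the initial history $H$ is $\ell$-safe for any given $\ell=O(\log N)$. Let now $b$ and $(m_s)$ correspond to the MFE from $(0,\mu_0)$. By Lemma \ref{lem:LLN}, the empirical flow killed at $b$ is within $C\rho$ of both $(m_s)$ and $P^b_{0,\cdot}\bar\mu^H$. By Proposition \ref{prop:stab}, $b^H$ and $m^H$ are within $C\rho$ of $b$ and $m$. The first assertion of the theorem follows from (P).

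For such $H$, property (P) also gives $\E[\|F(m^N)-F(m_\cdot)\|_1|H]=O(\rho)$ in every play. No strategy of player $i$ can therefore earn more than $U(0,X^i_0,\mu_0)+O(\rho)$, and exiting at the first date after $\tau^i(0)$ earns this amount up to $O(\rho)$. For the other initial histories, the same comparison bounds the difference by a constant. \qed

\appendix
\section{Technical lemmata}

\subsection{The problem of a single player}

Let $h$ be a reward and $u:=u^h$. We use the following standard facts, see \cite{EK,PS}. The function $u$ is Lipschitz in $x$, and dynamic programming gives, for $t\le s$,
\begin{equation}\label{eq:utime}
|u(t,\cdot)-P_{s-t}u(s,\cdot)|\le C(1+|G|)(s-t),\qquad\text{hence}\qquad|u(t,\cdot)-u(s,\cdot)|\le C(1+|G|)\sqrt{s-t}.
\end{equation}
The exit time $\tau$ from $\cC=\{u>0\}$ is optimal. In $\cC$ we have $\cL u=-h$ and $\cL\nabla u=-\nabla h$ in the strong sense. The function $y\mapsto u(t,y)$ dominates the payoff obtained from $y$ by taking the decisions which are optimal from $x$, with equality at $y=x$. Therefore, in $\cC$,
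\begin{equation}\label{eq:grad}
\nabla u(t,x)=\E_{t,x}\bigg[\int_t^\tau\nabla h(s,X_s)\rd s+\nabla G(X_T)\1_{\{\tau=T,\,G(X_T)>0\}}\bigg].
\end{equation}

\begin{lemma}\label{lem:single}
Let $h$ be admissible.

$(i)$ $\cC=\{x_1>b(t,x')\}$, where $b$ is $\Lambda$-Lipschitz in $x'$, $|G|\le C$ on its graph, and for $t\le s$
\begin{equation}\label{eq:btime}
-C(s-t)^{1/2}\le b(s,x')-b(t,x')\le C(s-t)^{1/4}.
\end{equation}

$(ii)$ In $\cC$, for $t<T$, we have $|\nabla u|\le LD\le\Lambda p$ and $c\sqrt{u\wedge\kappa}\le p\le C\sqrt u/(T-t)$. In particular, $u\ge c(\zeta\wedge1)^2$.

$(iii)$ For $r\le\sqrt\kappa$, let $\sigma_r:=\tau\wedge\inf\{s:u(s,X_s)\ge r^2\}$. Then
\[
\E_{t,x}[\sigma_r-t]\le CrD(t,x),\qquad\P_{t,x}[\tau>s]\le\frac{CD(t,x)}{\sqrt{s-t}} .
\]

$(iv)$ If $h'$ is also admissible, then $|b-b'|(t)\le C\int_t^T|h-h'|(s)(s-t)^{-1/2}\rd s\le C\|h-h'\|_4$.
\end{lemma}

\begin{proof}
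By \eqref{eq:cone}, $u(t,\cdot)$ is non-decreasing along the cone $\{z_1\ge\Lambda|z'|\}$. On $\{u<\kappa\}$ we have $h<0$, hence $G\le C$. If $G(x)=-R$ with $R\ge1$, then
\[
h(s,X_s)\le C-cR+C|X_s-x|^2,\qquad G^+(X_T)\le C|X_T-x|^2 .
\]
Since $|X-x|^2$ is a submartingale and $\E|X_\sigma-x|^2=d\,\E[\sigma-t]$, any stopping time $\sigma$ yields at most $(C-cR)\E[\sigma-t]$. So $u=0$ where $G\le-C$. This proves $(i)$ except for \eqref{eq:btime}. The first inequalities of $(ii)$ follow from \eqref{eq:grad}.

\emph{Lower bound on $p$.} The function $D$ is non-decreasing in $x_1$, so that $u\le L\zeta D$ in $\cC$. At the lowest point of a vertical line where $u=\kappa$, we have $\zeta\le C$. Hence $p\ge c$ on $\{u\ge\kappa\}$. Let $Z:=p-\lambda\sqrt u$. In $\cC$,
\[
\cL Z=-\pa_1h+\frac\lambda{2\sqrt u}\Big(h+\frac{|\nabla u|^2}{4u}\Big).
\]
On the open set $O:=\{t<T,\ 0<u<\kappa,\ Z<0\}$, we have $|\nabla u|^2/(4u)\le\Lambda^2\lambda^2/4$ and $h\le-\kappa/2$. So $\cL Z\le0$ in $O$ for small $\lambda$, and $Z(s,X_s)$ is a bounded supermartingale until it leaves $O$. Its lower limit at the exit time is non-negative. This is clear where $u=0$ or $Z=0$. Where $u=\kappa$ it holds for small $\lambda$, and it holds at points $(T,x)$ with $G(x)>0$ because $D$ tends to $1$ there. Hence $O$ is empty. Integrating $\pa_1\sqrt u\ge\lambda/2$ gives $u\ge c(\zeta\wedge1)^2$.

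\emph{Time regularity.} If $x$ is on the boundary at time $t$, then $P_{s-t}u(s,\cdot)(x)\le C(s-t)$ by \eqref{eq:utime}. Monotonicity along the cone gives $u(s,x)\le C(s-t)$. If $x$ is on the boundary at time $s$, then $u(t,x)\le C\sqrt{s-t}$. With $u\ge c(\zeta\wedge1)^2$, these two bounds give \eqref{eq:btime}. In particular,
\begin{equation}\label{eq:Y}
\zeta(t+r,x+W_r)\le\zeta(t,x)+Y_r,\qquad Y_r:=W^1_r+\Lambda|W'_r|+C\sqrt r .
\end{equation}
By scaling and Blumenthal's law, $Y$ takes negative values at arbitrarily small times. Consequently $D$ and $\nabla u$ tend to $0$ at the boundary, for $t<T$.

\emph{Upper bound on $p$.} Let now $Z:=(T-t)p-\lambda\sqrt u$. On $\{0<u<\kappa,\ Z>0\}$ we have $|\nabla u|^2/(4u)\ge\lambda^2/(4T^2)$ and $h\ge-C$. So $\cL Z\ge0$ there for large $\lambda$. The upper limit of $Z$ on the boundary of this set is non-positive, and the set is empty as before.

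$(iii)$ If $u(t,x)\ge r^2$, then $\sigma_r=t$. Otherwise $u\le r^2$ at time $\sigma_r$, so that $u\le r\sqrt u\le CrD$ at that time. The process $D(s,X_s)$, stopped at $\tau$, is a supermartingale. Hence
\[
\frac\kappa2\,\E[\sigma_r-t]\le-\E\int_t^{\sigma_r}h(s,X_s)\rd s\le\E[u(\sigma_r,X_{\sigma_r})]\le CrD(t,x).
\]
On $\{\sigma_r<\tau\}$ we have $D(\sigma_r,X_{\sigma_r})\ge cr$, so that $\P[\sigma_r<\tau]\le CD(t,x)/r$. Thus $\P[\tau>s]\le CD(t,x)(1/r+r/(s-t))$, and we take $r^2=\kappa(s-t)/(T\vee1)$.

$(iv)$ Let $u'(t,x)>0$, and use from $x+ae$ the stopping time which is optimal for $h'$ from $x$. By $(iii)$,
\[
u(t,x+ae)\ge u'(t,x)+D'(t,x)\bigg(\frac aL-C\int_t^T\frac{|h-h'|(s)}{\sqrt{s-t}}\rd s\bigg).
\]
Choosing $a$ so that the bracket vanishes, we get $b(t,\cdot)\le b'(t,\cdot)+a$. We conclude by symmetry.
\end{proof}

\subsection{Killed flows}

Let $b$ be continuous and $\Lambda$-Lipschitz in $x'$. A player starting from $(t,x)$ stays above $b$ on $[t,s]$ if and only if
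\begin{equation}\label{eq:Z}
x_1>Z_s(x'):=\sup_{t\le r\le s}\big\{b(r,x'+W'_{r-t})-W^1_{r-t}\big\},
\end{equation}
and $Z_s$ is $\Lambda$-Lipschitz for every path of $W$. If $b$ jumps in time, the same holds off the graph of $Z_s$.

\begin{lemma}\label{lem:flow}
Let $m,m'\in\cM$, and let $b$, $b'$ be continuous and $\Lambda$-Lipschitz in $x'$.

$(i)$ The $\P_m$-probability of staying above exactly one of $b$ and $b'$ on $[t,s]$ is at most $2M\|b-b'\|_\infty$.

$(ii)$ $\bd(P^b_{t,s}m,P^b_{t,s}m')\le C\bd(m,m')^{1/2}$. If $m'$ is the translate of $m$ by $z$, the bound improves to $C|z|$.

Assume moreover that $b$ is the boundary of an admissible reward $h$.

$(iii)$ $\bd(P^b_{t,s}m,P^b_{t+\e,s}m)\le C\sqrt\e$, and $P^b_{t,\cdot}m$ loses a mass at most $C\e^{1/4}$ between $s$ and $s+\e$.

$(iv)$ For any stopping time $\sigma$, with regret $\cR:=\int\big(u(t,x)-J^h(t,x;\sigma)\big)m(\rd x)$, we have $\E_m|\sigma-\tau^b|\le C\sqrt{\cR}$.
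\end{lemma}

\begin{proof}
$(i)$ Given $W$, the starting points concerned lie in a slab of width $2\|b-b'\|_\infty$.

$(ii)$ Given $W$, replace $\1_{\{x_1>Z_s(x')\}}$ by a $(C/a)$-Lipschitz function which agrees with it outside a slab of width $a$. This gives the bound $C\bd(m,m')/a+2Ma$ for $a\le2$, and we take $a=\bd(m,m')^{1/2}$. A translation by $z$ changes the indicator only in a slab of width $C|z|$.

$(iii)$ By $(ii)$, $\bd(P^b_{t+\e,s}m,P^b_{t+\e,s}P_\e m)\le C\sqrt\e$. The difference between $P^b_{t+\e,s}P_\e m$ and $P^b_{t,s}m$ comes from players who have hit $b$ but are above it at $t+\e$. By the lower bound in \eqref{eq:btime}, they start in a slab of width $C(\sqrt\e+\max_{r\le\e}|W_r|)$. Similarly, by the upper bound, $Z_{s+\e}-Z_s$ is at most $C\e^{1/4}$ plus a multiple of the oscillation of $W$ over a time $\e$.

$(iv)$ Write $J_x:=J^h(t,x;\cdot)$ and $\tau_a:=\tau^{b-a}$, which is optimal from $x+ae$. For $a>0$,
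\[
J_x(\sigma)-J_x(\sigma\wedge\tau_a)=J_x(\sigma\vee\tau_a)-J_x(\tau_a)\le J_{x+ae}(\sigma\vee\tau_a)-J_{x+ae}(\tau_a)-\frac aL\E[(\sigma-\tau_a)^+].
\]
So $\cR\ge\frac aL\E_m[(\sigma-\tau_a)^+]$, and likewise $\cR\ge\frac aL\E_m[(\tau_{-a}-\sigma)^+]$. By $(i)$, $\E_m[\tau_a-\tau_{-a}]\le Ca$. Hence $\E_m|\sigma-\tau^b|\le2L\cR/a+Ca$, and we optimise over $a$.
\end{proof}

\subsection{Regularity of the equilibrium boundary}

We use the boundary estimate of Wang \cite[Theorem 2.1]{Wang}, in the form given by Lian and Zhang \cite{LZ}. Suppose that a lateral boundary stays within $Cr^{1+\alpha}$ of a fixed hyperplane in the parabolic cylinders of radius $r$ at one of its points. Let $v$ be bounded and vanish on this boundary, with $\cL v$ bounded. Then $v$ is within $Cr^{1+\alpha}$ of a linear function of $x$ with bounded slope in the same cylinders. For the backward operator $\cL$, the cylinders extend only into the future.

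\begin{lemma}\label{lem:reg}
Let $h$, $u$, $b$ correspond to the MFE from $(t,m)\in[0,T)\times\cM$, and let $\theta>0$. The following hold with constants, and an exponent $\alpha\in(0,1/4]$, which depend on $\theta$ but not on $(t,m)$.

$(i)$ On $[t,T-\theta]$, $b$ is $5/8$-H\"older in time and $C^{1,\alpha}$ in $x'$.

$(ii)$ Let $v$ be continuous on $[t,t_1)\times\R^d$ and vanish outside $\cC$, with $|v|+|\cL v|\le1$ in $\cC$. Then, up to time $t_1-\theta$, $\nabla v$ is bounded and H\"older continuous on the closure of $\cC$. If $\cL v$ is also $1$-Lipschitz in space, then $v(s,\cdot)\in\cW(b(s,\cdot))$ and $D^2v$ is locally H\"older continuous in $\cC$.

$(iii)$ Let $(t_n,m_n)\to(t,m)$ and $\f_n\to\f$ weakly-$*$ in $L^\infty$. If $(s_n,y_n)$ lies in the closure of $\cC_n$ and tends to $(s,y)$ with $s<T$, then $V_n\f_n$, $\nabla V_n\f_n$ and $D^2u_n$ at $(s_n,y_n)$ tend to $V\f$, $\nabla V\f$ and $D^2u$ at $(s,y)$. The same holds for $D^2V_n\f_n$ if $(s,y)\in\cC$ and the $\f_n$ are uniformly Lipschitz in space.
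\end{lemma}

\begin{proof}
\emph{Regularity in time.} Let $\e\le\theta/4$ and $k(r):=\sup_x|h(r+\e,x)-h(r,x)|$. By (A1), $k(r)$ is at most $C$ times the sum of $\e$ and of the mass lost between $r$ and $r+\e$. Thus $\|k\|_1\le C\e$, and $\|k\|_\infty\le C\e^{1/4}$ by Lemma \ref{lem:flow}$(iii)$. It follows that
\[
\int_s^{T-\e}\frac{k(r)}{\sqrt{r-s}}\rd r\le C\big(\|k\|_1\|k\|_\infty\big)^{1/2}\le C\e^{5/8}.
\]
Let $s_1:=T-\theta/2$. By \eqref{eq:utime}, $|\cL u|\le C(1+|G|)$ in the sense of distributions. Interior estimates then give $|u(s_1+\e,\cdot)-u(s_1,\cdot)|\le C\e^{5/8}(1+|G|)$. For $s\le T-\theta$ and $0<\zeta(s,x)\le1$, Lemma \ref{lem:single}$(iii)$ and $\E|X_{\tau\wedge s_1}-x|^2\le dD(s,x)$ give
\[
\E_{s,x}\big[(1+|G(X_{s_1})|)\1_{\{\tau>s_1\}}\big]\le CD(s,x).
\]
Argue as in Lemma \ref{lem:single}$(iv)$ on $[s,s_1]$, with the time-shifted problem. We obtain $u(s+\e,x+ae)\ge u(s,x)+D(s,x)(a/L-C\e^{5/8})$ for $a\in[0,1]$, and the same with $s$ and $s+\e$ exchanged. This proves the time regularity.

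\emph{Regularity in space.} Up to time $T-\theta/2$ and where $\zeta\le1$, the quantities $\sqrt u$, $p$, $D$ and $\zeta$ are comparable, by Lemma \ref{lem:single}$(ii)$. Fix a boundary point $(s_0,x_0)$ with $s_0\le T-\theta$. Let $\Gamma_r:=[s_0,s_0+r^2]\times B_r(x_0)$ with $r$ small, and start $X$ from $z=(s,y)\in\Gamma_r\cap\cC$.

Let $\sigma$ be the minimum of $\sigma_r$ and of the exit time from $\Gamma_{Rr}$. We have $D(z)=\E[\sigma-s]+\E[D(\sigma,X_\sigma)]$, where $\E[\sigma-s]\le CrD(z)$ and $D(\sigma,X_\sigma)\le Cr\1_{\{\sigma<\tau\}}$. So $\P[\sigma<\tau]\ge cD(z)/r$. By Chebyshev's inequality, the probability that $\sigma$ is the exit time from $\Gamma_{Rr}$ is at most $C\E[\sigma-s]/(Rr)^2\le CD(z)/(R^2r)$. Fix $R$ large. With probability at least $cp(z)/r$, $X$ then reaches a point of $\Gamma_{Rr}$ where $\zeta\ge cr$, before leaving $\cC$.

From such a point, by the regularity of $b$, the process can follow a tube of width $cr$ inside $\cC$ and reach, at time $s_\star:=s_0+2R^2r^2$, a fixed ball $B_\star=B_r(x_0+Cre)$ on which $\zeta\ge r$. Hence, for some constant $R'$, the law at time $s_\star$ of $X$ killed outside $\Gamma_{R'r}\cap\cC$ dominates $cp(z)/r$ times the uniform law on $B_\star$.

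Let $a_-$ and $a_+$ be the infimum and the supremum of $\pa_ju/p$ on $\Gamma_{R'r}\cap\cC$. The functions $g=\pa_ju-a_-p$ and $g=a_+p-\pa_ju$ are non-negative there, and $|\cL g|\le C$. Since $\E[\tau\wedge s_\star-s]\le Crp(z)$ by Lemma \ref{lem:single}$(iii)$, It\^o's formula gives
\[
\frac{g(z)}{p(z)}\ge\frac c{r|B_\star|}\int_{B_\star}g(s_\star,\cdot)-Cr .
\]
One of the two functions has an average at least $cr(a_+-a_-)$ on $B_\star$. So the oscillation of $\pa_ju/p$ on $\Gamma_r\cap\cC$ is at most $(1-c)(a_+-a_-)+Cr$. By iteration, it is at most $Cr^\alpha$. The level sets $\{u(s_0,\cdot)=\e\}$ are graphs with slopes $-\pa_ju/p$ which converge to the graph of $b(s_0,\cdot)$. This proves $(i)$.

$(ii)$ By $(i)$, the boundary estimate recalled above applies. Together with interior estimates, it gives the first claim. On a cylinder of radius $c(\zeta\wedge1)$ at a point of $\cC$, $v$ differs from an affine function by at most $C(\zeta\wedge1)^{1+\alpha}$. The interior estimate for a right-hand side which is bounded in time and Lipschitz in space gives the bound on $D^2v$ and its H\"older continuity.

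$(iii)$ Part $(ii)$ applies, after normalisation, to $\pa_ju_n$ and $V_n\f_n$, uniformly in $n$. By \eqref{eq:holder}, $b_n\to b$ and $u_n\to u$. Any limit point of $V_n\f_n$ solves $\cL v=-\f$ in $\cC$, vanishes outside $\cC$, and satisfies $|v|\le C(T-s)$. It therefore equals $V\f$. The derivatives converge by the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Two expansions}

\begin{lemma}\label{lem:exp}
Let $w\in\cW(\psi)$, $\zeta:=\zeta_\psi$, $m\in\cM$, and let $\e$ be small. The constants below also depend on those of $w$.

$(i)$ If $b$ is continuous and $|b-\psi|\le a\le\sqrt\e$ on $[t,t+\e]$, then for $\e^{1/4}\le r\le1$,
\[
\bigg|\int w\,\rd(P^b_{t,t+\e}m-m)-\int_{\{\zeta>r\}}(P_\e w-w)\,\rd m\bigg|\le C\e r^\alpha+Ca\sqrt\e .
\]

$(ii)$ $|P_\e w-w|\le C\e(\zeta\wedge1)^{\alpha-1}\1_{\{\zeta>0\}}+C\sqrt\e\exp(-c\zeta^2/\e)$. In particular, $\int|P_\e w-w|\,\rd m\le C\e$.
\end{lemma}

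\begin{proof}
The bound on $D^2w$ implies that $w$ is $C^{1,\alpha}$ on $\{\zeta\ge0\}$. Let $\tilde w$ be a $C^{1,\alpha}$ extension to $\R^d$. Its first-order Taylor remainder at $y$, for an increment $z$, is at most $C|z|^{1+\alpha}$, and at most $C|z|^2(\zeta(y)\wedge1)^{\alpha-1}$ if $\zeta(y)>0$. For a stopping time $\sigma\le t+\e$, optional stopping therefore gives
\begin{equation}\label{eq:taylor}
|\E_{t,y}\tilde w(X_\sigma)-\tilde w(y)|\le C\e^{(1+\alpha)/2},\quad\text{and}\quad\le C\e(\zeta(y)\wedge1)^{\alpha-1}\ \text{ if }\zeta(y)>0 .
\end{equation}
Moreover, $|w-\tilde w|\le C\zeta^-$. With $\sigma=t+\e$ and the Gaussian tail of $W_\e$, this gives $(ii)$ when $\zeta(y)>0$. When $\zeta(y)\le0$, we use $|w|\le C\zeta^+$ instead.

For $(i)$, let $I(y):=\E_{t,y}[w(X_{t+\e})\1_{\{\tau^b>t+\e\}}]-w(y)$. On $\{\zeta>r\}$, it differs from $P_\e w-w$ by $O(\exp(-c/\sqrt\e))$. On $\{\zeta\le-a\}$, it vanishes. Elsewhere, compare it with the quantity in \eqref{eq:taylor} for $\sigma=\tau^b\wedge(t+\e)$. The two integrands differ by at most $Ca$, and only on the event $\{|\zeta(y)|\le a+C\max_{s\le\e}|W_s|\}$. This costs $Ca\sqrt\e$ after integration against $m$. Finally, the bounds in \eqref{eq:taylor} integrate to at most $Ca\sqrt\e$ over $\{-a<\zeta\le0\}$, and to at most $C\e r^\alpha$ over $\{0<\zeta\le r\}$.
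\end{proof}

\subsection{Concentration}

Fix $0<c_0<1/(d\vee2)-\gamma$ and $R:=N^{c_0}$. Choose $M_0$ such that $\mu_0\in\cM_{M_0}$, and set $M:=18M_0$. Let $E$ be the event that all the paths $X^i$ stay in the ball $B_R$, that they oscillate by at most $N^{-1/2}$ between consecutive dates, and that at each date every slab of width $\rho$ contains at most $M\rho N$ of the $N$ states.

\begin{lemma}\label{lem:LLN}
The complement of $E$ is negligible. Start from a safe history $H$ at date $t$, or from independent states with law $\mu_0$. Give each active player a lifetime which depends only on his own path and on independent randomness. Then, outside a negligible event, the empirical flow of the survivors stays within $\rho$ of its mean for $\bd$. If the lifetimes are the hitting times of an equilibrium boundary $b$, then the flow from $H$ stays within $C\rho$ of $P^b_{t,\cdot}\bar\mu^H$.
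\end{lemma}

\begin{proof}
The first two conditions in $E$ follow from Gaussian tail bounds, since $N^2\le n\le N^K$. The $\Lambda$-Lipschitz functions on the ball of radius $R$ in $\R^{d-1}$, truncated at $\pm2R$, admit a $\rho$-net whose cardinality has logarithm at most $C(R/\rho)^{d-1}+C\log N=o(\rho N)$. Within $B_R$, each slab of width $\rho$ lies in a slab of width $3\rho$ attached to an element of the net. The number of states in the latter is binomial with mean at most $3M_0\rho N$. By Chernoff's bound, it exceeds $M\rho N$ with probability at most $2^{-M\rho N}$. A union bound over the net and the dates proves the first claim.

At a fixed time, use the dyadic partitions of a cube of side $4R$. By independence, the expected distance between the empirical measure and its mean is at most
\[
CR\inf_J\Big\{2^{-J}+\sum_{j\le J}2^{-j}(2^{jd}/N)^{1/2}\Big\}\le CRN^{-1/(d\vee2)}\log N=o(\rho).
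\]
By McDiarmid's inequality, the distance exceeds $\rho/10$ with probability at most $\exp(-cN\rho^2)$. Choose at most $N^3$ times, no more than $N^{-2}$ apart, such that the mean flow loses a mass at most $1/N$ strictly between consecutive ones. Apply the bound at these times and to the left limits at these times. It extends to all times, because the number of survivors is monotone and the paths oscillate by $o(\rho)$ in between.

For the last claim, by \eqref{eq:Z}, translating $\mu^H$ by $ae$ with $a\le\rho$ changes the survivors only in a slab of width $\rho$, whose mass is at most $M\rho$.
\end{proof}

\end{document}
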